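\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\bk}{\mathfrak{b}}
\newcommand{\ek}{\mathfrak{e}^-}
\newcommand{\mk}{\mathfrak{m}^-}
\newcommand{\uk}{\mathfrak{u}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}

\title{Scaled penalization of L\'evy processes:\\ six phases and their critical windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panzo found the scaling limits of Brownian motion weighted by $\exp(\nu S_t+hX_t)$, where $S$ is the running supremum, and showed that the $(\nu,h)$-plane splits into six phases. We extend this phase diagram to L\'evy processes and allow the parameters to vary with $t$. In the three ballistic phases we prove an explicit total variation approximation of optimal order. It holds for every non-monotone L\'evy process, every horizon, and all parameters for which the weight is integrable. In the three diffusive phases we assume that the unweighted process has a non-monotone scaling limit. We obtain the stable meander, excursion and ascent, together with the laws that interpolate between them. No density or regularity assumption is made. An example shows that some hypothesis is needed in the diffusive phases.
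\end{abstract}

\section{Introduction}

To penalize a process is to reweight its law by a functional of the path on $[0,t]$ and then let $t\to\infty$. The Brownian theory is due to Roynette, Vallois and Yor, see \cite{RY}. Let $X$ be the canonical c\`adl\`ag process started at $0$, with filtration $(\F_t)$ and running supremum $S$. Given a reference law $P$, we study the Gibbs measures
\[
Q_t=\frac{\Ga_t}{Z_t}\cdot P\quad\text{on }\F_t,\qquad \Ga_t=\exp(\nu S_t+hX_t),\qquad Z_t=E[\Ga_t].
\]
If $Q_t|_{\F_s}$ converges for each $s$, the limits form the \emph{penalized measure} $Q$. One can rescale the path on $[0,t]$ either under $Q$ or under $Q_t$. The second operation is called \emph{scaled penalization}. For Wiener measure, $Q$ was found in \cite{RVY}, the scaling limits for $\nu<0=h$ were found in \cite[Theorem 4.18]{RY}, and Panzo completed the picture.

\begin{thmL}[Panzo {\cite[Theorem 1.1]{Panzo}}]\label{A}
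Let $P$ be Wiener measure. The punctured $(\nu,h)$-plane splits into six regions $L_1,R_1,L_2,R_2,L_3,R_3$. In the first three, $(X_{st}/\sqrt t)_{s\le1}$ converges under $Q_t$ to the negative of a meander, the negative of a normalized excursion, and the Brownian ascent, respectively. In the last three, $(X_{st}/t)_{s\le 1}$ converges to a rising line, a path that rises and then falls from a uniform time on, and a falling line. Under $Q$ the limits are the negative of a Bessel(3) process in $L_1\cup R_1$, Brownian motion in $L_2$, the rising line in $R_2\cup L_3$, and the falling line in $R_3$.
\end{thmL}

The proof uses Brownian scaling, Pitman's theorem and explicit densities. Parts of the picture are known for other processes. For $h=0$ and weights more general than ours, the penalized measure was studied for stable processes in \cite{YYY} and for L\'evy processes in \cite{Yano,Takeda}. Takeda's fixed-time theorem assumes, among other things, bounded transition densities. Cui, Wu and Xu \cite{CWX} prove stable limit theorems for long excursions of reflected L\'evy processes and for processes conditioned to stay positive. With fixed parameters, our $L_1$ and $L_2$ limits are close to these results. Random walk versions of the meander, the conditioned process and the excursion appear in \cite{Doney,CC08,CC13}. Pain \cite{Pain} found near-critical families joining the Brownian meander to the excursion and to Brownian motion, for the Gibbs measure of a branching random walk. The purpose of this paper is to treat the whole diagram, with its critical windows, for L\'evy processes.

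\subsection{Main Results}

From now on $X$ is a L\'evy process under $P$, and neither $X$ nor $-X$ is a subordinator. Put $\psi(\la)=\log E[e^{\la X_1}]\in(-\infty,\infty]$. When $\psi(\la)<\infty$, let $P^\la$ be the Esscher transform, with density $e^{\la X_t-t\psi(\la)}$ on $\F_t$. The function $\psi$ is lower semicontinuous, is strictly convex where finite, and tends to $\infty$ at $\pm\infty$. So it has a unique minimizer $\la_0$. Replacing $(P,h)$ by $(P^{\la_0},h-\la_0)$ does not change $Q_t$. Without loss of generality we therefore assume
\begin{equation}\label{normal}
\psi(\la)>0\quad\text{for all }\la\ne0.
\end{equation}
Let $D_t=S_t-X_t$. We use the coordinates $a=\nu+h$ and $b=h$, and write
\[
\Ga_t=e^{aS_t-bD_t},\qquad p=\psi(a\vee0),\qquad r=\psi(b\wedge0),\qquad f=p\vee r.
\]
We will see that $Z_t<\infty$ exactly when $f<\infty$, and we consider only such parameters. Apart from the origin, they fall into six regions, which are those of Theorem~\ref{A} when $\psi(\la)=\la^2/2$:
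\[
\begin{array}{lll}
L_1=\{a<0=b\},&R_1=\{a<0<b\},&L_2=\{a=0<b\},\\[2pt]
R_2=\{p>r\},&L_3=\{p=r>0\},&R_3=\{p<r\}.
\end{array}
\]
In the first three regions we assume:
\begin{itemize}
\item[(A)] There are $c_t>0$ such that $X_t/c_t$ converges in law, as $t\to\infty$, to a variable $Y_1$ that takes both signs with positive probability.
\end{itemize}
Then $Y_1$ is the value at time $1$ of a strictly stable process $Y$ of index $\alpha\in(0,2]$, and $\rho=P(Y_1>0)\in(0,1)$. Every centered process with finite variance satisfies (A), with $Y$ Brownian. The limits are built as follows.
\begin{itemize}
\item Let $\Theta$ be the time of the maximum of $Y$ on $[0,1]$. The \emph{ascent} and the \emph{negative meander} are
\[
\ak_s=\Theta^{-1/\alpha}Y_{s\Theta},\qquad \mk_s=(1-\Theta)^{-1/\alpha}\big(Y_{\Theta+s(1-\Theta)}-Y_\Theta\big),\qquad 0\le s\le1.
\]
\item The \emph{negative excursion} $\ek$ is the bridge $\bk$ of $Y$ from $0$ to $0$, shifted cyclically to start at its maximum. The process $Y^\downarrow$ is $\mk$ weighted by $|\mk_1|^{\alpha\rho}$. It is $Y$ conditioned to stay negative. See \cite{Chaumont} for these objects.
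\item Let $\mu_+=E^a[X_1]$ if $a>0$, and $\mu_-=E^b[X_1]$ if $b<0$. The \emph{up-down path} is $\uk^v_s=\mu_+(s\wedge v)+\mu_-(s-v)^+$. Let $U$ be uniform on $[0,1]$.
\end{itemize}

\begin{thm}\label{T1}
In $L_1\cup R_1\cup L_2$ assume (A). In the other regions assume only that the slopes appearing in the table are finite. Then $Q_t|_{\F_s}$ converges in total variation for each $s$, and the rescaled path has the following weak limits as $t\to\infty$.
\begin{center}\normalfont
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Region}&\textbf{Process}&\textbf{Limit under} $Q$&\textbf{Limit under} $Q_t$\\\hline
$L_1$&$X_{\bullet t}/c_t$&$Y^\downarrow$&$\mk$\\
$R_1$&$X_{\bullet t}/c_t$&$Y^\downarrow$&$\ek$\\
$L_2$&$X_{\bullet t}/c_t$&$Y$&$\ak$\\\hline
$R_2$&$X_{\bullet t}/t$&$s\mapsto\mu_+s$&$s\mapsto\mu_+s$\\
$L_3$&$X_{\bullet t}/t$&$s\mapsto\mu_+s$&$\uk^U$\\
$R_3$&$X_{\bullet t}/t$&$s\mapsto\mu_-s$&$s\mapsto\mu_-s$\\\hline
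\end{tabular}
\end{center}
In $R_1$, the existence of $Q$ and the limit under $Q$ are asserted only for non-lattice $X$.
\end{thm}

\begin{rem}
Theorem~\ref{A} is the Brownian case. In general $L_3$ is the curve $\psi(\nu+h)=\psi(h)$, and $\mu_+\ne-\mu_-$, but the turning time is still uniform. The slopes can be infinite only at an endpoint of $\{\psi<\infty\}$. Hypothesis (A) is what the table would assert at the origin, and Proposition~\ref{counter} shows that it cannot simply be dropped elsewhere.
\end{rem}

The last column comes from two stronger theorems. In the first, the parameters depend on $t$, and $t\to\infty$ along an arbitrary sequence.

\begin{thm}\label{T2}
Assume (A), and suppose that $a_tc_t\to A\in[-\infty,\infty)$ and $b_tc_t\to B\in(-\infty,\infty]$. If both limits are infinite, suppose also that $|a_t|\wedge|b_t|$ is bounded. Then under $Q_t$ the process $X_{\bullet t}/c_t$ converges weakly to:
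\begin{center}\normalfont
\begin{tabular}{|c|c|c|}\hline
&$B<\infty$&$B=\infty$\\\hline
$A>-\infty$&$Y$ weighted by $\exp\big((A-B)\sup_{[0,1]}Y+BY_1\big)$&$\ak$ weighted by $e^{A\ak_1}$\\\hline
$A=-\infty$&$\mk$ weighted by $e^{B\mk_1}$&$\ek$\\\hline
\end{tabular}
\end{center}
\end{thm}

The second involves no limit and no hypothesis. Cut $[0,t]$ into $N$ blocks $I_j=[j\de,(j+1)\de]$, $0\le j<N$, where $\de=t/N$. Let $J_t$ be the index of the first block on which the supremum of $X$ equals $S_t$. Let $P_j$ be the law under which the increments before, on, and after $I_j$ are independent and follow $P^{a\vee0}$, $Q_\de$ and $P^{b\wedge0}$, respectively. Let $\widetilde Q$ be the law of the pair $(J,X)$ obtained by choosing $J=j$ with probability $\pi_j\propto e^{(p-r)j\de}$ and then sampling $X$ from $P_j$.

\begin{thm}\label{T3}
For all $(a,b)$ with $f<\infty$, all $t>0$ and all $N\ge1$,
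\[
d_{\rm TV}\Big(Q_t\big((J_t,X)\in\cdot\,\big),\ \widetilde Q\Big)\le\frac{8}{1+f\de}.
\]
\end{thm}

The order $1/(f\de)$ cannot be improved, see Remark~\ref{sharp}. As a consequence we obtain the critical window around $L_3$ and the fluctuations, which are the counterpart of \cite[Theorems 1.2 and 1.3]{Panzo}. Put $\Theta_t=\inf\{s:S_s=S_t\}$.

\begin{thm}\label{T4}
Let $(a_t,b_t)\to(a,b)$, with $\psi$ finite in a neighborhood of $[b\wedge0,a\vee0]$. Suppose that $tf_t\to\infty$ and $t(p_t-r_t)\to\chi\in[-\infty,\infty]$. Let $U_\chi$ have density proportional to $e^{\chi u}$ on $[0,1]$, with $U_{-\infty}=0$ and $U_\infty=1$. Let $W$ be an independent Brownian motion, $\sigma_+^2=\psi''(a\vee0)$ and $\sigma_-^2=\psi''(b\wedge0)$. Then under $Q_t$,
\[
\Big(\frac{\Theta_t}{t},\ \frac{X_{\bullet t}-\psi'(a_t\vee0)(\bullet t\wedge\Theta_t)-\psi'(b_t\wedge0)(\bullet t-\Theta_t)^+}{\sqrt t}\Big)
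\Rightarrow\Big(U_\chi,\ \sigma_+W_{\bullet\wedge U_\chi}+\sigma_-(W_\bullet-W_{\bullet\wedge U_\chi})\Big).
\]
\end{thm}

\begin{rem}
Suppose $\psi$ is finite everywhere. Then every bounded family $(a_t,b_t)$ has a subsequence covered by Theorem~\ref{T2} or Theorem~\ref{T4}, according as $tf_t$ stays bounded or not. So the list of regimes is complete. For Brownian motion, scaling removes the boundedness restriction.
\end{rem}

\subsection{Notation}
The symbol $\bullet$ is a time variable in $[0,1]$. Weak convergence $\Rightarrow$ of paths refers to the Skorokhod $J_1$ topology on $\D[0,1]$. We write $\|X\|_u=\sup_{s\le u}|X_s|$ and $\|X\|=\|X\|_1$. Weighted laws are normalized to have mass one. Superscripts, as in $Z_t^{a,b}$, display the parameters. We put $\hat Z(q)=\int_0^\infty e^{-qu}Z_u\,du$, and $e_q$ is an independent exponential time of rate $q$. The process is \emph{non-lattice} if $|E[e^{izX_1}]|<1$ for all $z\neq0$. Constants $c,C\in(0,\infty)$ may change from line to line.

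\subsection{Organization of Paper}
Section~\ref{S2} contains estimates for the partition function. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S3} and~\ref{S4}, and Theorems~\ref{T1} and~\ref{T4} are deduced in Sections~\ref{S5} and~\ref{S6}. Section~\ref{S7} discusses the hypotheses. The known results that we use are stated in Appendix~\ref{app}.

\section{Duality and Partition Function Estimates}\label{S2}

As in \cite{Panzo}, time reversal halves the work. The path $\phi X_s=X_{(t-s)-}-X_t$, $s\le t$, has the law of $-X$, and $\phi$ exchanges $S_t$ with $D_t$. Hence $\phi$ maps the Gibbs measure of $X$ with parameters $(a,b)$ to that of $-X$ with parameters $(-b,-a)$. It also shows that $D_u$ has the law of $\sup_{s\le u}(-X_s)$.

Any L\'evy process $L$ satisfies
\begin{equation}\label{small}
E\big[\|L\|_u^2\wedge1\big]\le Cu,\qquad u>0,
\end{equation}
where $C$ depends only on a bound for the drift, the Gaussian coefficient and $\int(x^2\wedge1)\Pi(dx)$, with $\Pi$ the L\'evy measure. To see this, remove the jumps larger than $1$ in absolute value and apply Doob's inequality.

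Let $w(x)=e^{ax}$ for $x\ge0$ and $w(x)=e^{bx}$ for $x<0$, and put $\theta(u)=E[w(X_u)]$. The Wiener--Hopf factorization (Theorem~\ref{WH}) gives, for $q>f$,
\begin{equation}\label{Spitzer}
\hat Z(q)=\frac1q\exp\int_0^\infty(\theta(u)-1)e^{-qu}\frac{du}u=\exp\int_0^\infty\big(\theta(u)e^{-qu}-e^{-u}\big)\frac{du}u.
\end{equation}
The integrals converge at $0$ by \eqref{small}.

\begin{lem}\label{bounds}
We have $Z_t<\infty$ if and only if $f<\infty$. Moreover:
\begin{enumerate}
\item[(i)] $e^{pt}\le Z_t^{a,0}\le4e^{pt}$ if $a\ge0$, and $e^{rt}\le Z_t^{0,b}\le4e^{rt}$ if $b\le0$;
\item[(ii)] $Z_t^{a,b}\ge Z_t^{a,0}Z_t^{0,b}$ if $a,b\ge0$;
\item[(iii)] $Z_t^{a,b}\ge(1+ft)e^{(p\wedge r)t}$ if $a\ge0\ge b$ and $f<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{normal}, $e^{aX/2}$ is a submartingale when $p<\infty$ and $a\geq0$. Doob's $L^2$ inequality and duality give (i). On a finite time grid, $S_t$ and $-D_t$ are nondecreasing functions of the independent increments. Harris' inequality, truncation and refinement of the grid give (ii).

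For (iii) we may assume $p\ge r$. Here $\nu\ge0$, so $e^{-rt}Z_t=E^b[e^{\nu S_t}]$ is nondecreasing. It is therefore finite, by \eqref{Spitzer}. Since $w(x)\ge e^{ax}+e^{bx}-1$, we have $\theta(u)\ge\theta_0(u):=e^{pu}+e^{ru}-1$, and
\[
\hat Z(q)=\frac{q}{(q-p)(q-r)}\exp\int_0^\infty(\theta(u)-\theta_0(u))e^{-qu}\frac{du}{u}.
\]
The first factor is the Laplace transform of $e^{rt}(1+p\int_0^te^{(p-r)s}ds)$. The second is the transform of a positive measure with a unit atom at $0$. So (iii) holds for almost every $t$, and by monotonicity for every $t$.

If $f<\infty$, then $Z_t^{a,b}\le Z_t^{a\vee0,b\wedge0}<\infty$. If $p=\infty$, then $Z_t=\infty$, by $\Ga_t\ge e^{aX_t}$ when $b\le0$ and by (ii) when $b>0$. The case $r=\infty$ is dual.
\end{proof}

\begin{lem}\label{moments}
Assume (A). For large $t$, \eqref{small} holds for $L_s=X_{st}/c_t$ with $C$ independent of $t$. Moreover:
\begin{enumerate}
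\item[(i)] If $\psi(\la_1)<\infty$ for some $\la_1\neq0$, then $\limsup_t t\psi(\la/c_t)<\infty$ for every $\la$ of the same sign.
\item[(ii)] If $0<\beta<\alpha$, then $P(D_u>xc_t)\le C(u/t)x^{-\beta}$ for all $u>0$ and all large $x$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The L\'evy characteristics of $X_t/c_t$ converge \cite[Theorem 8.7]{Sato}, which gives the first claim. For $\la,\la_1>0$ and large $t$ it also gives
\[
t\psi(\la/c_t)\le C_\la+t\int_{c_t}^\infty e^{\la x/c_t}\Pi(dx)\le C_\la+te^{-\la_1c_t/2}\int_1^\infty e^{\la_1x}\Pi(dx).
\]
This proves (i), the negative case being symmetric. For (ii) put $t'=tx^\beta$. By Potter's bounds $2c_{t'}\le xc_t$ for large $x$ and $t$. Hence $P(D_u>xc_t)\le P(\|X\|_u>c_{t'})\le Cu/t'$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S3}

Put $A_t=a_tc_t$ and $B_t=b_tc_t$. The weight $\Ga_t$ is the weight of the path $X_{\bullet t}/c_t$ with parameters $(A_t,B_t)$ and horizon $1$. We factorize it over the faces of the concave majorant. The face lengths then behave like the cycles of a permutation with cycle weights $\theta$. The two regimes below parallel the logarithmic regime \cite{ABT} and the giant cycle regime \cite{BUV} of that model.

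\subsection{Faces of the concave majorant}\label{faces}

In this subsection $A_t\le0\le B_t$, so $w\le1$. To rule out ties, let $W$ be an independent Brownian motion and put
\[
L_s=X_{st}/c_t+\ep_tW_s,\qquad\text{where }\ep_t>0\text{ and }\ep_t(1+|A_t|+B_t)\to0.
\]
Let $w$, $\theta(u)$ and $Z(u)$ now refer to $L$ with parameters $(A_t,B_t)$, the dependence on $t$ being suppressed. For $u\le1$, adding $\ep_tW$ multiplies the weights $\Ga_u$ and $w(L_u)$ by factors between $e^{-o(1)\|W\|}$ and $e^{o(1)\|W\|}$. Since $W$ is independent of $X$, this changes $Z(u)$ and $\theta(u)$ by factors $1+o(1)$, uniformly in $u\le1$. It does not change the weak limits of the weighted laws. So we may work with $L$.

Theorem~\ref{PU} represents $L$ on $[0,1]$ as
\begin{equation}\label{assembly}
L_s=\sum_{i\ge1}\hat y_i\big((s-s_i)/\ell_i\big).
\end{equation}
Here $\ell_i$ is the length of the $i$th face in size-biased order, $s_i$ is its left endpoint, and $\hat y_i$ is a cyclic shift of a path $y_i$. With $\xi_i=y_i(1)$, the weight of $L$ is $\prod_iw(\xi_i)$. Put $v_i=1-\ell_1-\dots-\ell_i$. Under the Gibbs measure, the first $K$ pairs $(\ell_i,y_i)$ therefore have density
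\begin{equation}\label{density}
\frac{Z(v_K)}{Z(1)}\prod_{i=1}^K\frac{w(\xi_i)}{v_{i-1}}
\end{equation}
with respect to $d\ell_1\cdots d\ell_K$ and the product of the unweighted laws of the paths $L_{\bullet\ell_i}$. Taking $K=1$ and a general horizon gives
\begin{equation}\label{recursion}
uZ(u)=\int_0^u\theta(u-s)Z(s)\,ds.
\end{equation}

\begin{lem}\label{glue}
Suppose that $\sup_{u\le1/2}Z(1-u)/Z(1)$ stays bounded as $t\to\infty$. Under the Gibbs measure:
\begin{enumerate}
\item[(a)] if for each $K$ the first $K$ pairs converge in law to those of $\mk$, given by \eqref{mfaces}, then $L\Rightarrow\mk$;
\item[(b)] if $(\ell_1,y_1)\Rightarrow(1,\bk)$, then $L\Rightarrow\ek$.
\end{enumerate}
\end{lem}

\begin{proof}
We regard the terms of \eqref{assembly} as elements of $\D[-1,2]$.

\emph{Step 1: the cyclic shift is continuous.} Let $y_n\to y$, where these paths are as in \eqref{shift}, with maximizers $\tau_n$ and $\tau$. Choose time changes $\la_n\to{\rm id}$ such that $y_n\circ\la_n\to y$ uniformly, and put $\tau_n'=\la_n^{-1}(\tau_n)$. Uniqueness of $\tau$ gives $\tau_n'\to\tau$ and $y_n^*(\tau_n)\to y^*(\tau)$. Consequently $y(\tau-)=y^*(\tau)$ if $\tau_n'<\tau$ infinitely often, and $y(\tau)=y^*(\tau)$ if $\tau'_n>\tau$ infinitely often. Define
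\[
y^{\rm l}(s)=y(s)1_{s<\tau}+y^*(\tau)1_{s\ge\tau},\qquad y^{\rm r}=y-y^{\rm l},
\]
both extended by constants outside $[0,1]$. The two implications show that $y_n^{\rm l}\circ\la_n\to y^{\rm l}$ uniformly, and hence that $y_n^{\rm r}\circ\la_n\to y^{\rm r}$ uniformly. Now $\hat y(s)=y^{\rm r}(\tau+s)+y^{\rm l}(\tau+s-1)$, and these two terms have no common jump. Addition is $J_1$-continuous at such pairs \cite[Theorem 4.1]{Whitt}, so $\hat y_n\to\hat y$.

\emph{Step 2: finitely many faces.} By Skorokhod representation, assume that the pairs converge almost surely. In case (a) the limiting lengths sum to $1$, so the lengths converge in $\ell^1$. The limiting slopes are distinct, so each $s_i$ converges. In case (b) we keep only the first face, and $s_1\le1-\ell_1\to0$. By Step 1, each retained term of \eqref{assembly} converges. Two limiting terms could jump together only at a common vertex $v$ of the concave majorant of $\mk$. The majorant equals $\mk_{v-}\vee\mk_v$ there, so at most one of the two terms jumps. Hence the finite partial sums converge.

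\emph{Step 3: the remaining faces.} The weight is a symmetric function of the faces, so their order is still size-biased under the Gibbs measure. By \eqref{density} and \eqref{small}, for $\ep\le1/2$,
\[
E\sum_{i:\,\ell_i\le\ep}(\|y_i\|\wedge1)=\int_0^\ep\frac{Z(1-u)}{Z(1)}\,E\big[w(L_u)(\|L\|_u\wedge1)\big]\frac{du}{u}\le C\sqrt\ep,
\]
where the left side is a Gibbs expectation. For large $K$ (for $K=1$ in case (b)) and large $t$, we have $v_K\le\ep$ with probability close to one. Then every later face has length at most $\ep$. Since $\sup|\hat y_i|\le3\|y_i\|$, the tail of \eqref{assembly} is uniformly small in probability. By \cite[Theorem 3.2]{Bil} the full sum converges in $\D[-1,2]$. The limits have no jump at $0$ or $1$, so we may restrict to $[0,1]$.
\end{proof}

\subsection{The meander case}

\begin{prop}\label{meander}
Suppose that $A_t\to-\infty$ and $b_t=0$. Then $X_{\bullet t}/c_t\Rightarrow\mk$ under $Q_t$. With $1/k_\rho=\int_0^\infty e^{-v}v^{-\rho}dv$, we have, locally uniformly in $u>0$,
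\begin{equation}\label{Zmeander}
Z^{a_t,0}_{ut}\sim k_\rho u^{-\rho}\,t^{-1}\hat Z^{a_t,0}(1/t).
\end{equation}
Here it suffices that $X_t/c_t\Rightarrow Y_1$, with $Y$ as above, along the sequence of $t$ considered.
\end{prop}

\begin{proof}
We have $\theta\le1$, and $\theta(u)\to P(Y_u<0)=1-\rho$ for each $u>0$. By \eqref{Spitzer} and dominated convergence,
\[
\frac{\hat Z(q)}{\hat Z(1)}=\exp\int_0^\infty\theta(u)(e^{-qu}-e^{-u})\frac{du}u\longrightarrow q^{\rho-1},\qquad q>0.
\]
So $Z(u)\,du/\hat Z(1)$ converges vaguely to $k_\rho u^{-\rho}du$. Since $Z(u)$ is nonincreasing, the densities converge locally uniformly on $(0,\infty)$. This argument also applies with $\ep_t=0$, which gives \eqref{Zmeander}.

In particular $Z(v)/Z(1)\to v^{-\rho}$. Also $w(x)\to1_{x<0}$ locally uniformly off $0$. Integrate a bounded continuous $F\ge0$ against \eqref{density}, first over the paths and then over the lengths. By Fatou's lemma, the lower limit is at least the integral of $F$ against \eqref{mfaces}. The latter is a probability density, so the first $K$ pairs converge in law. Lemma~\ref{glue}(a) applies.
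\end{proof}

\subsection{The excursion case}

\begin{prop}\label{excursion}
Suppose that $A_t\to-\infty$, $B_t\to\infty$, and $|a_t|\wedge b_t$ is bounded. Then $X_{\bullet t}/c_t\Rightarrow\ek$ under $Q_t$. Put $\Delta_t=1/|a_t|+1/b_t$, and let $g_v$ be the density of $Y_v$. If $X$ is non-lattice, then
\begin{equation}\label{Zexcursion}
Z_t\sim\frac{g_1(0)\Delta_t}{tc_t}\int_0^tZ_u\,du.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: local estimates.} We have $\Delta_t\ge c$ and $\gamma:=\Delta_t/c_t\to0$. Let $w_t$ be the function $w$ for the unscaled parameters $(a_t,b_t)$. It is unimodal, with maximum $1$ and integral $\Delta_t$. In the non-lattice case put $\Delta_t(u)=\Delta_t$. In the lattice case, with $d$ and $\eta$ as in Theorem~\ref{LLT}, put $\Delta_t(u)=\eta\sum_{x\in dut+\eta\mathbb Z}w_t(x)$. Since $|a_t|\wedge b_t$ is bounded, $c\Delta_t\le\Delta_t(u)\le C\Delta_t$. Theorem~\ref{LLT} gives, for each $\ep>0$,
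\begin{equation}\label{local}
E[w_t(x+X_{vt})]=\frac{\Delta_t(u)}{c_t}\big(g_v(-x/c_t)+o(1)\big),
\end{equation}
uniformly in $\ep\le v\le u\le1$ and in $x$. In the lattice case $x$ is restricted to $d(u-v)t+\eta\mathbb Z$. Indeed, $w_t/\Delta_t$ is concentrated on a scale $o(c_t)$, and $g_1$ is bounded and uniformly continuous. In the non-lattice case one also uses that the upper and lower Riemann sums of $w_t$ with mesh $\zeta$ differ by at most $2\zeta\le C\zeta\Delta_t$.

Theorem~\ref{LLT} also gives $E[w_t(X_s)]\le C\Delta_t/c_s$ for $s\ge s_0$, with $s_0$ a large constant. Fix an integer $k>1\vee\alpha^{-1}$. For large $t$ we obtain
\[
\theta(u)\le1\wedge C\gamma u^{-k}\quad(0<u\le1),\qquad\int_0^1\theta\le C\gamma^{1/k},\qquad\theta(u)\ge c\gamma\quad(\tfrac12\le u\le1).
\]
The first bound follows from Potter's bounds if $ut\ge s_0$, and from $\gamma t^k\to\infty$ otherwise. The second follows from the first, and the third from \eqref{local}.

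\emph{Step 2: one face takes almost all the time.} Put $z(u)=Z(u)/\int_0^1Z$ and $\bar z(\ep)=\sup_{[\ep,1]}z$. By \eqref{recursion}, $z(u)\le1/u$. Splitting the integral in \eqref{recursion} at $s=\ep/2$ gives
\[
\bar z(\ep)\le C_\ep\big(\gamma+\gamma^{1/k}\bar z(\ep/2)\big).
\]
After $k$ iterations we get $\bar z(\ep)\le C_\ep\gamma$. Thus the probability measure $z(s)\,ds$ on $[0,1]$ converges to the unit mass at $0$, and
\[
\int_\ep^1\theta(1-s)z(s)\,ds\le C_\ep\gamma^{1+1/k},\qquad z(1)=\int_0^1\theta(1-s)z(s)\,ds\ge c\gamma.
\]
By \eqref{density}, the ratio of these two integrals is the Gibbs probability that $\ell_1\le1-\ep$. Hence $\ell_1\to1$ in probability. Also $\bar z(1/2)/z(1)$ is bounded, as Lemma~\ref{glue} requires. In the non-lattice case, \eqref{local} now gives $z(1)\sim g_1(0)\gamma$, which is \eqref{Zexcursion}.

\emph{Step 3: the long face is a shifted bridge.} Given $\ell_1=u$, the path $y_1$ is $L_{\bullet u}$ weighted by $w(L_u)$. We may drop $\ep_tW$, and we follow the usual argument for bridges \cite{Liggett}. Let $u=u_t\to1$ and fix $v<1$. By \eqref{local}, the law of $y_1|_{[0,v]}$ has density $g_{1-v}(-y_1(v))/g_1(0)+o(1)$, uniformly, with respect to its unweighted law. So $y_1|_{[0,v]}\Rightarrow\bk|_{[0,v]}$. The weight depends only on the total increment, so the increments of $y_1$ on $[1-v,1]$ have the same law as those on $[0,v]$. Taking $v=2/3$ gives tightness on $[0,1]$, and small $v$ shows that every limit is continuous at $1$. Hence $y_1\Rightarrow\bk$, and Lemma~\ref{glue}(b) applies.
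\end{proof}

\subsection{The remaining cases}

\begin{lem}\label{dom}
Suppose that $a_tc_t\to-\infty$, and fix $q>0$. Let $D'$ be an independent copy of $D$. For large $t$ and all nondecreasing $\varphi\ge0$,
\[
Q_t^{a_t,0}[\varphi(D_t)]\le C_q\,E\big[\varphi(D_{e_{q/t}}+D'_t)\big].
\]
\end{lem}

\begin{proof}
Let $s\le t$. Then $S_t\ge S_s$, and $D_t\le D_s+D'_{t-s}$ if $D'$ is built from the increments after $s$. Since $D'_u$ is stochastically increasing in $u$,
\[
E[e^{a_tS_t}\varphi(D_t)]\le E[e^{a_tS_s}\varphi(D_s+D'_t)].
\]
Integrate over $s\in[0,t]$ against the law of $e=e_{q/t}$. By the independence in Theorem~\ref{WH},
\[
(1-e^{-q})E[e^{a_tS_t}\varphi(D_t)]\le E[e^{a_tS_e}]\,E[\varphi(D_e+D_t')].
\]
Finally $E[e^{a_tS_e}]=(q/t)\hat Z^{a_t,0}(q/t)\le C_qZ_t^{a_t,0}$, by the proof of Proposition~\ref{meander}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $b_t<0$ for some $t$, then $\psi$ is finite at a negative point. Lemmas~\ref{bounds}(i) and~\ref{moments}(i) then give, for each $\la>0$ and large $t$,
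\begin{equation}\label{expmom}
E[e^{\la D_u/c_t}]\le4e^{C_\la u/t},\qquad u>0.
\end{equation}
The same holds for $S$ if $a_t>0$ for some $t$.

Suppose that $A$ and $B$ are finite. By these bounds and the Cauchy--Schwarz inequality, $\Ga_t$ is bounded in $L^2(P)$. The result follows from $X_{\bullet t}/c_t\Rightarrow Y$ and the continuity of the weight.

Suppose that $A=-\infty$ and $B$ is finite. Then $Q_t$ is $Q_t^{a_t,0}$ weighted by $e^{-B_tD_t/c_t}$. This factor is at most $1$ when $b_t\ge0$. Otherwise it is bounded in $L^2(Q_t^{a_t,0})$, by \eqref{expmom} and Lemma~\ref{dom} with $q$ large. Proposition~\ref{meander} gives the limit $\mk$ weighted by $e^{B\mk_1}$.

The case of finite $A$ and $B=\infty$ follows by duality, since $\phi$ maps the negative meander of $-Y$ to $\ak$. The last case is Proposition~\ref{excursion}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S4}

The idea is to compare a maximum over blocks with a sum over blocks, as in Pickands' double sum method \cite{Pickands}. For the local picture near a high maximum under Cram\'er's condition, see \cite{BB}. There is nothing to prove if $a\le0\le b$, since then $f=0$. Put
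\[
S^{(j)}=\sup_{I_j}X,\qquad m_j=Z_\de\,e^{pj\de+r(N-1-j)\de},\qquad\text{so that }\pi_j=m_j\Big/\sum_im_i.
\]
For $a\ge0$ the process $e^{-aX}$ is a $P^a$-supermartingale, and for $b\le0$ the process $e^{-bX}$ is a $P^b$-supermartingale. The maximal inequality and time reversal give
\begin{equation}\label{Ville}
P^a(D_u\ge x)\le e^{-ax},\qquad P^b(S_u\ge x)\le e^{bx},\qquad x\ge0.
\end{equation}
An earlier block reaches the level $S^{(j)}$ exactly when $D_{j\de}\ge S^{(j)}-X_{j\de}$. Under $P_j$ these two variables are independent, and the second has the law of $S_\de$ under $Q_\de$. A symmetric statement holds for later blocks. Hence
\begin{align}
P_j\big(S^{(i)}\ge S^{(j)}\text{ for some }i<j\big)&\le Q_\de[e^{-aS_\de}]=Z_\de^{0,b}/Z_\de&&\text{if }a\ge0,\label{left}\\
P_j\big(S^{(i)}\ge S^{(j)}\text{ for some }i>j\big)&\le Q_\de[e^{bD_\de}]=Z_\de^{a,0}/Z_\de&&\text{if }b\le0.\label{right}
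\end{align}

\subsection{The case $a\ge0\ge b$}
Multiplying the three densities that define $P_j$ gives
\begin{equation}\label{block}
m_j\frac{dP_j}{dP}=\exp\big(\nu S^{(j)}+hX_t\big).
\end{equation}
The right side equals $\Ga_t$ on $\{J_t=j\}$. So the law of $(J_t,X)$ under $Q_t$ is exactly $\widetilde Q$ conditioned on $\{J_t(X)=J\}$, and the distance to be bounded equals $\widetilde Q(J_t(X)\ne J)$.

Suppose $p\ge r$. The event in \eqref{right} is empty for $j=N-1$, and $1-\pi_{N-1}\le e^{-(p-r)\de}$. By \eqref{left}, \eqref{right} and Lemma~\ref{bounds},
\[
\widetilde Q(J_t(X)\ne J)\le\frac{4e^{r\de}+(1-\pi_{N-1})4e^{p\de}}{Z_\de}\le\frac{8e^{r\de}}{Z_\de}\le\frac8{1+f\de}.
\]
If $r>p$, use $1-\pi_0\le e^{-(r-p)\de}$ instead.

\subsection{The cases $a,b>0$ and $a,b<0$}
Let $a,b>0$, so that $r=0$ and $f=p$, and put $\ep=e^{-p\de}$. Let $G$ be the event that $S^{(N-1)}>S^{(i)}$ for all $i<N-1$. Identity \eqref{block} still holds for $j=N-1$, so $Q_t$ and $P_{N-1}$ have the same conditional law given $G$.

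Lemma~\ref{bounds}(i) and (ii) give $Z_\de^{0,b}/Z_\de\le\ep$. Hence $P_{N-1}(G^c)\le\ep$ by \eqref{left}. On $G^c$ we have $S_t=S_{t-\de}$ and $D_t\ge S^{(N-1)}-X_t$. Therefore
\[
E[\Ga_t;G^c]\le Z^{a,0}_{t-\de}Z_\de^{0,b}\le4\ep\,m_{N-1},\qquad E[\Ga_t;G]\ge(1-\ep)m_{N-1},
\]
and so $Q_t(G^c)\le4\ep$. Since $J_t=N-1$ on $G$ and $1-\pi_{N-1}\le\ep$, the distance is at most $5\ep\le5/(1+f\de)$. The case $a,b<0$ is the time reversal of this one. \qed

\begin{rem}\label{sharp}
Take Brownian motion on $L_3$ and $N=2$. The distance equals $1-Z_{2\de}/(2e^{f\de}Z_\de)$. By Pitman's theorem $Z_t=E[e^{|h|R_t}]$, with $R$ a Bessel(3) process, so $e^{-ft}Z_t=2+4ft+o(1)$. The distance is therefore asymptotic to $1/(4f\de)$ as $\de\to\infty$.
\end{rem}

\section{Proof of Theorem~\ref{T1}}\label{S5}

In $L_1$, $R_1$ and $L_2$, the limits under $Q_t$ are the cases $(A,B)=(-\infty,0)$, $(-\infty,\infty)$ and $(0,\infty)$ of Theorem~\ref{T2}. We now prove the other entries.

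\subsection{$R_2$, $L_3$ and $R_3$ cases}

\begin{lem}\label{tight}
If $(a,b)$ ranges over a compact subset of $\{f<\infty\}$ and $\de\le K$, then the laws of $\|X\|_\de$ under $Q_\de$ are tight.
\end{lem}

\begin{proof}
Let $\Ga^*$ be the weight whose parameters are the largest value of $a\vee0$ and the smallest value $b^*$ of $b\wedge0$. It is integrable and dominates all the weights considered. It is a submartingale, because $\Ga^*_{u+v}\ge\Ga_u^*e^{b^*(X_{u+v}-X_u)}$ and $\psi(b^*)\ge0$. So $E[\Ga_\de;\|X\|_\de>x]\le E[\Ga_K^*;\|X\|_K>x]\to0$ as $x\to\infty$, while $Z_\de\ge E[e^{-C\|X\|_K}]>0$.
\end{proof}

\noindent\emph{Limits under $Q_t$.} Fix $K$ and take $N=\lceil t/K\rceil$, so that $\de\to K$. We work first under $\widetilde Q$. By Lemma~\ref{tight}, the increments on the block $I_J$ vanish after division by $t$. In $L_3$, $J$ is uniform, so $J\de/t\Rightarrow U$. The functional laws of large numbers for $P^a$ and $P^b$ then give the limit $\uk^U$. In $R_2$, $N-J$ is tight, so only the part with law $P^a$ survives. In $R_3$, $J$ is tight and only the part with law $P^b$ survives. By Theorem~\ref{T3}, replacing $\widetilde Q$ by $Q_t$ costs at most $8/(1+fK)+o(1)$ in total variation. Now let $K\to\infty$.

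\medskip\noindent\emph{Limits under $Q$.} In $R_2\cup L_3$ take $N=\lceil\sqrt t\,\rceil$. Then $\de\to\infty$ and $\pi_0\le1/N$, so Theorem~\ref{T3} gives $Q_t|_{\F_s}\to P^a|_{\F_s}$ in total variation. Thus $Q=P^a$.

In $R_3$, $Q_t$ is $P^b$ weighted by $e^{\nu S_t}$, and $S_\infty<\infty$ under $P^b$ by \eqref{Ville}. Sum \eqref{block} over $j$, with parameters $(a\vee0,b)$ and $\de=1$. Since $p<r$, this gives $Z_N\le Z_N^{a\vee0,b}\le\sum_jm_j\le Ce^{rN}$. So $E^b[e^{\nu S_N}]$ is bounded. By monotone or bounded convergence, $e^{\nu S_t}\to e^{\nu S_\infty}$ in $L^1(P^b)$. Thus $Q$ is $P^b$ weighted by $e^{\nu S_\infty}$. In all three regions the strong law of large numbers gives the stated limit.

\subsection{$L_2$ case}
By the Markov property, the density of $Q_T$ on $\F_s$ is
\[
\frac{Z_{T-s}}{Z_T}\;Q_{T-s}\big[e^{\nu(y-S_{T-s})^+}\big]\Big|_{y=D_s}.
\]
The first factor is at least $1$, because $Z_u=E[e^{-bD_u}]$ is nonincreasing. The second tends to $1$, because $S_T/c_T\Rightarrow\ak_1>0$ under $Q_T$. Since the density has mean one, it converges to $1$ in $L^1(P)$. So $Q=P$, and the limit is $Y$.

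\subsection{$L_1$ and $R_1$ cases}

\emph{Step 1: the renewal function.} This step is standard, compare \cite{CD}. We include it because we make no regularity assumption. For $q,\la\ge0$, not both zero, put
\[
\kappa(q,\la)=\exp\int_0^\infty E\big[e^{-u}-e^{-qu-\la X_u};X_u>0\big]\frac{du}u.
\]
The integral converges at $q=0$ by Theorem~\ref{LLT}. By Theorem~\ref{WH}, $V_q(x)=P(S_{e_q}\le x)/\kappa(q,0)$ has Laplace--Stieltjes transform $1/\kappa(q,\la)$. For $q'<q$, the ratio $\kappa(q,\la)/\kappa(q',\la)$ is the transform of a positive measure with a unit atom at $0$. So as $q\downarrow0$, $V_q$ increases to a function $V$ with transform $1/\kappa(0,\la)$. The Markov property gives
\[
E[V_q(x-X_s);S_s\le x]=e^{qs}\big(V_q(x)+O(q/\kappa(q,0))\big).
\]
Also $q/\kappa(q,0)=\exp\int_0^\infty(e^{-u}-e^{-qu})P(X_u\le0)\frac{du}u\to0$, since $P(X_u\le0)\to1-\rho>0$. Hence
\begin{equation}\label{invariant}
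E[V(x-X_s);S_s\le x]=V(x),\qquad x\geq0.
\end{equation}
Next, for $\la>0$,
\[
\log\frac{\kappa(0,\la/c_t)}{\kappa(0,1/c_t)}=\int_0^\infty E\big[e^{-X_{ut}/c_t}-e^{-\la X_{ut}/c_t};X_{ut}>0\big]\frac{du}u\longrightarrow\alpha\rho\log\la.
\]
Indeed, the expectation is bounded in absolute value by $C(u^{1/2}\wedge u^{-1/(2\alpha)})$, by \eqref{small}, Theorem~\ref{LLT} and Potter's bounds, and the limit is a Frullani integral. By Karamata's theorem $V$ is regularly varying with index $\alpha\rho$. So is the nondecreasing function $H(y)=\int_0^\infty e^{ax}V(x+y)\,dx$.

\medskip\noindent\emph{Step 2: existence of $Q$.} Put $G_u(x)=E[e^{-b(x-X_u)};S_u\le x]$. We claim that there is a regularly varying function $C_u$ such that, for every $\la>0$,
\begin{equation}\label{G}
\int_0^\infty e^{-\la x}G_u(x)\,dx=\frac{Z_u^{-\la,b}}{\la+b}\sim\frac{C_u}{\la\kappa(0,\la)}=C_u\int_0^\infty e^{-\la x}V(x)\,dx,\qquad u\to\infty.
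\end{equation}
The first equality is Fubini's theorem. By Theorem~\ref{WH}, $\hat Z^{-\la,b}(q)=\hat Z^{0,b}(q)\kappa(q,0)/\kappa(q,\la)$. If $b=0$, the claim now follows from \eqref{Zmeander}. If $b>0$, then $\theta(u)\le C/c_u$ for large $u$, so \eqref{Spitzer} shows that $\int_0^\infty Z_u^{-\la,b}du$ is finite. It is therefore a constant multiple of $1/\kappa(0,\la)$. The claim follows from \eqref{Zexcursion}, where $\Delta=(\la+b)/(\la b)$.

Since $\nu<0$, we have $\Ga_T=|\nu|\int_{S_T}^\infty e^{ax}e^{-b(x-X_T)}dx$. By the Markov property, \eqref{G} and the continuity theorem for Laplace transforms,
\[
\frac{E[\Ga_T\mid\F_s]}{Z_T}=\frac{\int_{S_s}^\infty e^{ax}G_{T-s}(x-X_s)\,dx}{\int_0^\infty e^{ax}G_T(x)\,dx}\longrightarrow\frac{\int_{S_s}^\infty e^{ax}V(x-X_s)\,dx}{H(0)}=\frac{e^{aS_s}H(D_s)}{H(0)}.
\]
The limit has mean one by \eqref{invariant}, so Scheff\'e's lemma gives convergence in total variation. The limiting density is a generalized Az\'ema--Yor martingale of the kind found in \cite{Yano,Takeda}. As in the Brownian case \cite{RVY}, it depends only on $\nu+h$.

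\medskip\noindent\emph{Step 3: scaling under $Q$.} On $\F_t$, the measure $Q$ is $Q_t^{a,0}$ weighted by $H(D_t)/H(c_t)$. Under $Q_t^{a,0}$, this weight and the rescaled path converge jointly to $(|\mk_1|^{\alpha\rho},\mk)$, by Proposition~\ref{meander} and regular variation. Choose $\beta\in(\alpha\rho,\alpha)$. Lemmas~\ref{dom} and~\ref{moments}(ii) give $Q_t^{a,0}(D_t>xc_t)\le Cx^{-\beta}$ for large $x$ and $t$. By Potter's bounds the weights are uniformly integrable, so the limit is $Y^\downarrow$. \qed

\section{Proof of Theorem~\ref{T4}}\label{S6}

On a compact neighborhood of $[b\wedge0,a\vee0]$ we have $c\la^2\le\psi(\la)\le C\la^2$ and $|\psi'(\la)|\le C|\la|$. So both slopes in the centering are $O(\sqrt{f_t})$. Fix $K$ and take $N=\lceil tf_t/K\rceil$. Then $N\to\infty$ and $f_t\de\to K$. The time $\Theta_t$ lies in the block with index $J_t$. Replacing $\Theta_t$ by $J_t\de$ changes the centering by $O(\de\sqrt{f_t})=O(\sqrt\de)=o(\sqrt t)$.

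We now work under $\widetilde Q$. Since $\pi_j\propto\exp(t(p_t-r_t)j/N)$, we have $J\de/t\Rightarrow U_\chi$. If $\la_t\to\la$ with $\psi$ finite near $\la$, then under $P^{\la_t}$
\[
\big(X_{\bullet t}-\psi'(\la_t)\bullet t\big)/\sqrt t\Rightarrow\sqrt{\psi''(\la)}\,W,
\]
because the cumulant generating functions converge. This handles the two outer parts of the path, which are independent given $J$.

It remains to show that $\|X\|_\de/\sqrt t\to0$ in probability under $Q_\de$. If $f(a,b)>0$, then $\de$ is bounded and Lemma~\ref{tight} applies. Otherwise $\de\to\infty$, and $(a_t\vee0)\sqrt\de$ and $(b_t\wedge0)\sqrt\de$ are bounded. Theorem~\ref{T2}, applied along subsequences with horizon $\de$ and $c_\de=\sqrt\de$, shows that $\|X\|_\de/\sqrt\de$ is tight. This suffices, since $\de/t\to0$.

So the stated limit holds under $\widetilde Q$, with $J\de$ in place of $\Theta_t$. Apply Theorem~\ref{T3} and let $K\to\infty$. \qed

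\section{Concluding remarks}\label{S7}

The ballistic phases need no assumption on the process. The analogous statement for the diffusive phases is false.

\begin{prop}\label{counter}
There is a symmetric L\'evy process such that, for $(a,b)\in L_1\cup L_2$, no normalization $c_t'>0$ makes $X_{\bullet t}/c'_t$ converge under $Q_t$ to a limit other than the zero path.
\end{prop}

\begin{proof}
Symmetrize one of Doeblin's universal infinitely divisible laws \cite[XVII.9]{Feller}. This gives a symmetric L\'evy process for which $X_t$, suitably scaled, converges to a normal law along one sequence of times and to a Cauchy law along another. The scaling constants tend to infinity, so Proposition~\ref{meander} applies along both sequences. In $L_1$, a nonzero limit would therefore be a positive multiple of both the Brownian and the Cauchy negative meander. This is impossible, since only the first is continuous. Duality gives $L_2$.
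\end{proof}

We have not classified the limits in $L_1\cup R_1\cup L_2$ when (A) fails. This includes processes that still have nonzero mean after the normalization \eqref{normal}. For those, results on conditioned heavy-tailed processes \cite{WX} suggest limits with one large jump. We have also not studied $Q$ in $R_1$ for lattice processes, or the excursion regime of Theorem~\ref{T2} when $|a_t|$ and $b_t$ both tend to infinity.

\appendix
\section{Appendix}\label{app}

\subsection{Wiener--Hopf factorization}

\begin{thm}[{\cite[Section 45]{Sato}}]\label{WH}
For any L\'evy process and $q>0$, the variables $S_{e_q}$ and $D_{e_q}$ are independent and infinitely divisible on $[0,\infty)$, with no drift. Their L\'evy measures on $(0,\infty)$ are $\int_0^\infty e^{-qu}P(X_u\in dx)\frac{du}u$ and $\int_0^\infty e^{-qu}P(-X_u\in dx)\frac{du}u$, respectively.
\end{thm}

\subsection{Stable limits}

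Under (A), $c_t$ is regularly varying with index $1/\alpha$ and may be taken continuous and increasing. Convergence at time $1$ of a sequence of L\'evy processes implies $J_1$ convergence, so $X_{\bullet t}/c_t\Rightarrow Y$. The density $g_1$ of $Y_1$ is bounded and uniformly continuous, and $g_1(0)>0$. Each of $Y$ and $\bk$ attains its maximum over $[0,1]$ at a unique time, which is interior and is a continuity point. See \cite{Bertoin,Chaumont}.

\begin{thm}[Gnedenko, Stone; {\cite[Section 8.4]{BGT}}]\label{LLT}
Assume (A) and let $u\to\infty$. If $X$ is non-lattice, then for each $\zeta>0$, uniformly in $x$,
\[
c_uP(x\le X_u<x+\zeta)=\zeta g_1(x/c_u)+o(1).
\]
Otherwise there are $d\in\R$ and a maximal $\eta>0$ such that $X_u\in du+\eta\mathbb Z$ for all $u$, and $c_uP(X_u=x)=\eta g_1(x/c_u)+o(1)$ uniformly over this set.
\end{thm}

The cited statements are for integer $u$. The general case follows by conditioning on $X_{u-\lfloor u\rfloor}$.

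\subsection{Path decomposition along the concave majorant}

Let $y\in\D[0,1]$ start at $0$ and be continuous at $1$, and put $y^*(s)=y(s)\vee y(s-)$. Suppose that $y^*(s)-sy(1)$ has a unique maximizer $\tau$, which then lies in $(0,1)$. Extend $y$ by $y(1+s)=y(1)+y(s)$, and define
\begin{equation}\label{shift}
\hat y(s)=\begin{cases}0,&s<0,\\ y(\tau+s)-y^*(\tau),&0\le s<1,\\ y(1),&s\ge1.\end{cases}
\end{equation}
In particular $\ek=\hat\bk$ on $[0,1]$. The next theorem restates \cite[Proposition 1 and Theorem 4]{PU} for majorants.

\begin{thm}[Pitman--Uribe Bravo]\label{PU}
Let $L$ be a L\'evy process with atomless marginals. Let $(\ell_i)$ be the uniform stick-breaking sequence of $[0,1]$. Given $(\ell_i)$, let the $y_i$ be independent, with the laws of $L_{\bullet\ell_i}$. Put $\xi_i=y_i(1)$ and $s_i=\sum_j\ell_j1\{\xi_j/\ell_j>\xi_i/\ell_i\}$. Almost surely each $\hat y_i$ is well defined, and the slopes $\xi_i/\ell_i$ are distinct. The right side of \eqref{assembly} has the law of $L$ on $[0,1]$. The faces of its concave majorant, in size-biased order, lie over the intervals $(s_i,s_i+\ell_i)$ and have increments $\xi_i$. In particular $S_1=\sum_i\xi_i^+$ and $D_1=\sum_i\xi_i^-$.
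\end{thm}

The same holds for any horizon. The series converges uniformly, since $E\sum_i(\|y_i\|\wedge1)=\int_0^1E[\|L\|_u\wedge1]\frac{du}u$ is finite by \eqref{small}.

Now apply the theorem to $Y$ with horizon $e_1$. The face lengths form a Poisson process with intensity $e^{-u}du/u$. By scaling, each face independently has negative slope with probability $1-\rho$, and those faces make up the path after the maximum. Their lengths, divided by their sum and put in size-biased order, form a Beta$(1,1-\rho)$ stick-breaking sequence; compare \cite{GMU}. Hence $\mk$ has the representation \eqref{assembly}, in which the first $K$ pairs have density
\begin{equation}\label{mfaces}
v_K^{-\rho}\prod_{i=1}^K\frac{1\{\xi_i<0\}}{v_{i-1}}
\end{equation}
with respect to $d\ell_1\cdots d\ell_K$ and the product of the laws of the paths $Y_{\bullet\ell_i}$.

\begin{thebibliography}{CWX25}\small
\bibitem[ABT03]{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic combinatorial structures: a probabilistic approach}, European Mathematical Society, 2003.
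\bibitem[BB11]{BB} M. Barczy and J. Bertoin, \emph{Functional limit theorems for L\'evy processes satisfying Cram\'er's condition}, arXiv:1104.4733.
\bibitem[Ber96]{Bertoin} J. Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.
\bibitem[BUV11]{BUV} V. Betz, D. Ueltschi and Y. Velenik, \emph{Random permutations with cycle weights}, Ann. Appl. Probab. \textbf{21} (2011).
\bibitem[Bil99]{Bil} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.
\bibitem[BGT87]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.
\bibitem[CC08]{CC08} F. Caravenna and L. Chaumont, \emph{Invariance principles for random walks conditioned to stay positive}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{44} (2008).
\bibitem[CC13]{CC13} F. Caravenna and L. Chaumont, \emph{An invariance principle for random walk bridges conditioned to stay positive}, Electron. J. Probab. \textbf{18} (2013).
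\bibitem[Cha97]{Chaumont} L. Chaumont, \emph{Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables}, Bull. Sci. Math. \textbf{121} (1997).
\bibitem[CD05]{CD} L. Chaumont and R. A. Doney, \emph{On L\'evy processes conditioned to stay positive}, Electron. J. Probab. \textbf{10} (2005).
\bibitem[CWX25]{CWX} Z.-H. Cui, H. Wu and W. Xu, \emph{Large excursions of reflected L\'evy processes: asymptotic shapes}, arXiv:2512.08171.
\bibitem[Don85]{Doney} R. A. Doney, \emph{Conditional limit theorems for asymptotically stable random walks}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985).
\bibitem[Fel71]{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem[GMU19]{GMU} J. I. Gonz\'alez C\'azares, A. Mijatovi\'c and G. Uribe Bravo, \emph{$\varepsilon$-strong simulation of the convex minorants of stable processes and meanders}, arXiv:1910.13273.
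\bibitem[Lig68]{Liggett} T. M. Liggett, \emph{An invariance principle for conditioned sums of independent random variables}, J. Math. Mech. \textbf{18} (1968).
\bibitem[Pai17]{Pain} M. Pain, \emph{The near-critical Gibbs measure of the branching random walk}, arXiv:1703.09792.
\bibitem[Pan18]{Panzo} H. Panzo, \emph{Scaled penalization of Brownian motion with drift and the Brownian ascent}, arXiv:1803.04157.
\bibitem[Pic69]{Pickands} J. Pickands III, \emph{Upcrossing probabilities for stationary Gaussian processes}, Trans. Amer. Math. Soc. \textbf{145} (1969).
\bibitem[PU12]{PU} J. Pitman and G. Uribe Bravo, \emph{The convex minorant of a L\'evy process}, Ann. Probab. \textbf{40} (2012), 1636--1674.
\bibitem[RVY05]{RVY} B. Roynette, P. Vallois and M. Yor, \emph{Limiting laws for long Brownian bridges perturbed by their one-sided maximum, III}, Period. Math. Hungar. \textbf{50} (2005).
\bibitem[RY09]{RY} B. Roynette and M. Yor, \emph{Penalising Brownian paths}, Lecture Notes in Math. 1969, Springer, 2009.
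\bibitem[Sat99]{Sato} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.
\bibitem[Tak25]{Takeda} S. Takeda, \emph{Supremum penalizations for L\'evy processes}, arXiv:2503.12564.
\bibitem[Whi80]{Whitt} W. Whitt, \emph{Some useful functions for functional limit theorems}, Math. Oper. Res. \textbf{5} (1980).
\bibitem[WX26]{WX} H. Wu and W. Xu, \emph{Local limit theorems for heavy-tailed L\'evy processes with negative drift}, arXiv:2611.03385.
\bibitem[Yan13]{Yano} Y. Yano, \emph{A remarkable $\sigma$-finite measure unifying supremum penalisations for a stable L\'evy process}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{49} (2013).
\bibitem[YYY10]{YYY} K. Yano, Y. Yano and M. Yor, \emph{Penalisation of a stable L\'evy process involving its one-sided supremum}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{46} (2010).
\end{thebibliography}

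\end{document}
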